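# Entropy production forces the localization of energy in a nonlinear Schrödinger lattice with arbitrarily weak conservative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical explanation of energy localization in the discrete nonlinear Schrödinger equation is turned into a theorem about the time evolution. The full equation is perturbed only by rare, random reversals of the current on a few bonds, which leave every amplitude and every bond energy unchanged. If such bonds have any positive density, the positive coupling energy of low-amplitude waves passes into peaks in a time independent of the length of the chain. In a finite chain, reversals on one end bond already make the motion ergodic. Above the line of infinite temperature, a trajectory of a long chain then spends almost all its time in states where a single peak holds the surplus of energy. No ergodic hypothesis or truncation of the Hamiltonian is used.

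---

High peaks grow out of weak, extended waves in many nonlinear lattices, including models of optical waveguide arrays and of condensates in periodic potentials. For the discrete nonlinear Schrödinger equation (DNLS), Rasmussen et al. [1] located the onset of this behavior at the line of infinite temperature. Rumpf [2] explained it by an entropy balance: the small fluctuations gain entropy when they hand their surplus of energy to peaks, and the entropy is largest when one peak holds all of it.

This explanation identifies the most probable state and assumes that the dynamics approaches it. The first part has since been refined considerably, and made rigorous for the model without coupling [3–6]. The second part has remained an assumption. It is a serious one, since simulations show peaks that stop growing [2], persistent states of negative temperature [7], and extremely slow relaxation of tall breathers [8].

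This article proves the second part for a chain with an arbitrarily weak random perturbation. The perturbation itself moves neither particles nor energy, so that all transport is done by the DNLS.

The equation is

$$i\dot\phi_n=\phi_{n+1}+\phi_{n-1}+|\phi_n|^2\phi_n,\qquad 1\le n\le N,\tag{1}$$

with $\phi_0=\phi_{N+1}=0$. Put $\phi_n=\sqrt{\rho_n}e^{i\theta_n}$, $\alpha_n=\theta_{n+1}-\theta_n$ and $b_n=2\sqrt{\rho_n\rho_{n+1}}$. The conserved quantities are the particle number $A=\sum\rho_n$ and the energy

$$H=K+Q,\qquad K=\sum b_n\cos\alpha_n,\qquad Q=\tfrac12\sum\rho_n^2 .$$

The coupling energy satisfies $|K|\le 2A$. *White noise* of density $a$ means independent complex Gaussian $\phi_n$ with $\langle\rho_n\rangle=a$. It has energy $a^2N$, and its entropy $N\ln(\pi ea)$ is the largest possible for $\langle A\rangle=aN$.

The *reversal* $\sigma_n$ multiplies $\phi_1,\dots,\phi_n$ by $e^{2i\alpha_n}$. This volume-preserving involution changes the sign of $\alpha_n$, and hence of the current on bond $n$. All other phase differences and all amplitudes are unchanged. The bonds $n=1,1+p,1+2p,\dots$ are called *active*. Each is reversed at the times of an independent Poisson process of rate $\varepsilon>0$, and Eq. (1) holds in between. For $p\ge N$, the only perturbation is an occasional phase jump of the first oscillator.

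The first result concerns the formation of peaks. Let $S=-\int f\ln f$ be the entropy of a probability density $f$ on $\mathbb C^N$. Let $E_>=\frac12\sum_{|\phi_n|>R}|\phi_n|^4$ be the energy of the peaks higher than $R$. A bar denotes the expectation averaged over $0\le t\le T$.

**(I)** *Fix $p$ and $a,h,\eta,\delta>0$. There is a number $N_0$ such that the following holds whenever $N\ge N_0$, $\varepsilon\le1$ and $\varepsilon T\ge N_0$. For every initial density with*

$$\langle A\rangle=aN,\qquad\langle H\rangle\le hN,\qquad S\ge N[\ln(\pi ea)-\eta],$$

*one has $\overline K\le\delta N$. Moreover, for every $R>0$,*

$$\frac{\overline{E_>}}{N}\ \ge\ \frac{\langle H\rangle}{N}-\delta-\min\Big\{\frac{aR^2}{2},\ a^2+\eta aR^2+\frac{96a^3}{R^2}\Big\}.\tag{2}$$

A bounded number of reversals per active bond therefore suffices, however rare they are and however long the chain is.

The other two results concern single trajectories. States that differ by a global phase are identified. An energy $E$ is called *regular* if, at the given $A$, it is not a critical value of $H$ or of the restriction of $H$ to any of the sets $\phi_n=0$. Since $H$ is a polynomial, this excludes only finitely many energies for given $N$ and $A$.

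**(II)** *Let $N\ge3$ and $A\ge60$, and let $E\le A^2/4$ be regular. Take any initial state with these values whose solution of Eq. (1) has, at some instant, all $\rho_n>0$ and $\sin\alpha_1\ne0$. For every $\varepsilon>0$ and every $p$, including $p\ge N$, the time average of any bounded observable converges almost surely to its microcanonical average.*

**(III)** *In the setting of (II), let $A/N\to a>0$ and $E/N\to h>a^2$. Fix $\delta>0$ and a bounded Lipschitz observable $F$ of a fixed number of consecutive sites. There is $c>0$ such that, for large $N$, the trajectory almost surely spends a long-time fraction at least $1-e^{-c\sqrt N}$ in states with*

$$\Big|\frac{\max_n\rho_n^2}{2N}-(h-a^2)\Big|<\delta,\qquad |K|<\delta N,\tag{3}$$

*in which the spatial average of $F$ is within $\delta$ of its white-noise value.*

Result (II) includes the plane waves $\sqrt a\,e^{ikn}$ used as initial conditions in [2], apart from finitely many $k$ for each large $N$. Result (III) applies to them when $4\cos k>a$.

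The closest rigorous results treat other dynamics. Hannani and Olla [9] proved ergodicity of the DNLS with a heat bath on every site, which does not conserve the energy. Arezzo and Scardicchio [10] bounded the equilibration time of Brownian motion on the energy surface without coupling, a dynamics that replaces Eq. (1) altogether. Conservative phase noise has been used for the linear chain [11]. The reversals used here are analogues of the velocity flips of Fritz, Funaki and Lebowitz [12], whose strategy for identifying stationary states underlies the proof of (I). Lykov and Malyshev [13] showed that flipping a single particle makes generic linear systems ergodic. The equilibrium picture in (III) is the one predicted in [2,6]. What is added is that the trajectories realize it.

The proofs rest on the way in which the DNLS spreads the effect of one active bond along the chain. With $q_n=\rho_1+\dots+\rho_n$, so that $\partial_{q_n}=\partial_{\rho_n}-\partial_{\rho_{n+1}}$, Eq. (1) reads

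$$\dot q_n=-H_{\alpha_n}=b_n\sin\alpha_n,\qquad\dot\alpha_n=H_{q_n}=H_{\rho_n}-H_{\rho_{n+1}},$$

$$H_{\rho_n}=\rho_n+\frac{b_{n-1}\cos\alpha_{n-1}+b_n\cos\alpha_n}{2\rho_n},\tag{4}$$

where the subscripts of $H$ denote partial derivatives. The vector field of the flow is $L=\sum L_n$ with $L_n=\dot q_n\partial_{q_n}+\dot\alpha_n\partial_{\alpha_n}$. Each $L_n$ is divergence free and conserves $H$ and $A$. The reversal $\sigma_n$ turns $L_n$ into $-L_n$ and preserves the other terms, so it turns $L$ into $L-2L_n$. These formulas also apply in an infinite chain, to functions of finitely many variables.

Shift the labels so that an active bond has the number $0$. Let $\mathcal O$ be the set where all $\rho_n>0$, $\sin\alpha_0\ne0$ and, if there is a bond $-1$, $\cos\alpha_{-1}\neq0$. For $z=q_n$ or $\alpha_n$ define

$$D_z=\partial_z-\frac{H_z}{H_{\alpha_0}}\,\partial_{\alpha_0}.$$

For $z\ne\alpha_0$ these are the partial derivatives obtained when the energy replaces $\alpha_0$ as a coordinate, so they commute. One has $D_{\alpha_0}=0$ and $L=\sum_z\dot zD_z$. The key property is the following.

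**(∗)** *Near every point of $\mathcal O$, each $D_{q_n}$ and $D_{\alpha_n}$ with $n\ge0$ is obtained from $L_0$ by finitely many commutators and linear combinations. The commutators are taken with $L$ or with fields already obtained, and the coefficients are smooth functions of finitely many variables.*

First, $D_{q_0}=L_0/\dot q_0$ is obtained. Along an integral curve of this field only $x=\rho_1$, $y=\rho_0$ and $\alpha_0$ vary, while $x+y$ and $H$ are constant. Therefore

$$b_0\cos\alpha_0=C+xy-c_+\sqrt x-c_-\sqrt y,$$

where $C$, $c_+=2\sqrt{\rho_2}\cos\alpha_1$ and $c_-=2\sqrt{\rho_{-1}}\cos\alpha_{-1}$ are constant on the curve. Inserting this into Eq. (4) gives

$$L-L_0=W+\sqrt x\,W_++\sqrt y\,W_-+\tfrac12f_+D_{\alpha_1}-\tfrac12f_-D_{\alpha_{-1}},$$

$$f_+=x+\frac{C-c_-\sqrt y}{x},\qquad f_-=y+\frac{C-c_+\sqrt x}{y}.\tag{5}$$

Here $W$ and $W_\pm$ are combinations of the $D_z$ with coefficients that are constant on the curve.

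The five functions $1,\sqrt x,\sqrt y,f_+,f_-$ of $x$ are linearly independent. Indeed, $1,\sqrt x,\sqrt y$ are independent over the rational functions. In a vanishing combination of the five, the part proportional to $\sqrt y$ excludes $f_+$ and $\sqrt y$, since $c_-\neq0$. The rational part then excludes $f_-$ and $1$, and finally $\sqrt x$ drops out. If bond $0$ is the first bond of the chain, only $1$, $\sqrt x$ and $x+C/x$ occur, and these are also independent.

The functions are analytic. Hence, at any given $x$, the derivatives of positive order of the vector $(\sqrt x,\sqrt y,f_+,f_-)$ span $\mathbb R^4$. Repeated commutators with $D_{q_0}$ produce exactly these derivatives in Eq. (5), so $D_{\alpha_1}$ and $D_{\alpha_{-1}}$ are obtained. At the end of the chain the same argument gives $D_{\alpha_1}$.

Now let $n\ge1$, and suppose that $D_{\alpha_m}$ for $-1\le m\le n$ and $D_{q_m}$ for $0\le m<n$ have been obtained. By Eq. (4), the commutator $[D_{\alpha_n},L]$ equals, modulo these fields,

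$$Y=b_n\cos\alpha_n\,D_{q_n}-\sqrt{\rho_n/\rho_{n+1}}\,\sin\alpha_n\,D_{\alpha_{n+1}} .$$

The coefficients of $Y$ and $[D_{\alpha_n},Y]$ have determinant $-2\rho_n\ne0$, which gives $D_{q_n}$ and $D_{\alpha_{n+1}}$. On the last bond of a finite chain the second term is absent, and one of the two fields is a nonzero multiple of $D_{q_n}$. This proves (∗).

Result (I) will be derived from (∗) and the production of entropy. The flow conserves $S$, while the reversals give

$$\frac{dS}{dt}=\frac\varepsilon2\sum_{n\ \rm active}\int(f-f\circ\sigma_n)\ln\frac{f}{f\circ\sigma_n}\ \ge\ \frac\varepsilon2\sum_{n\ \rm active}\|f-f\circ\sigma_n\|_1^2$$

by Pinsker's inequality. For rough densities the integrated inequality follows by truncating the logarithm of the density relative to white noise, which is invariant. The entropy can grow by at most $\eta N$. Consequently, averaged over time and over the active bonds,

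$$\|f-f\circ\sigma_n\|_1^2\le\frac{4p\eta}{\varepsilon T}.\tag{6}$$

Suppose that $\overline K>\delta N$ along a sequence of systems that satisfy the assumptions of (I), with $N\to\infty$ and $\varepsilon T\to\infty$. Observe each chain at a uniformly random time in $[0,T]$, with the origin at a uniformly random active bond, and pad it with zeros beyond its ends. Since $\langle Q\rangle\le(h+2a)N$ at all times, each $\rho_n$ has a bounded second moment.

A subsequence of these distributions therefore converges to a distribution $\mu$ of $(\rho_n,\alpha_n)_{n\in\mathbb Z}$. It is invariant under the shift by $p$ and has finite second moments. Expectations of continuous local functions with at most linear growth in $\rho$ converge too. In particular,

$$\frac1p\sum_{n=0}^{p-1}\mu(b_n\cos\alpha_n)\ge\delta.\tag{7}$$

The aim is to contradict this by showing that $\mu$ is a mixture of Gibbs states with inverse temperatures $\beta\ge0$.

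The entropy of $f$ relative to white noise never exceeds $\eta N$, and the pairs $(\rho_n,\alpha_n)$ are independent under white noise. By superadditivity, convexity and lower semicontinuity of the relative entropy, each pair has a density under $\mu$. Thus $\mu(\mathcal O)=1$ for every active bond.

A *test function* will mean a smooth function of the amplitudes and internal phase differences of a finite segment, with compact support in the region where these amplitudes are positive. The change of its expectation between $0$ and $T$, divided by $T$, tends to zero. By Eq. (6) and $\varepsilon\le1$, so does the averaged contribution of the reversals. Equation (6) also shows that $\mu$ is invariant under the active reversals. Hence, for every test function $\chi$ and every active bond $n$,

$$\mu(L\chi)=0,\qquad\mu(L_n\chi)=0 .\tag{8}$$

These identities extend to the fields in (∗). For a field $Z$ that involves finitely many variables, put $\hat Z\chi=\operatorname{div}(\chi Z)$. Call $Z$ *admissible* if $\mu(\hat Z\chi)=0$ for all test functions supported in $\mathcal O$, on all sufficiently long segments. By Eq. (8), $L_0$ is admissible. The identities

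$$\widehat{gZ}\,\chi=\hat Z(g\chi),\qquad\widehat{[Y,Z]}=[\hat Y,\hat Z]$$

show that linear combinations and commutators of admissible fields are admissible.

The same is true of $[L,Z]$. The term $\mu(L\hat Z\chi)$ vanishes by Eq. (8). In the term $\mu(\hat ZL\chi)$, the function $L\chi$ is a finite sum of products $\chi'\psi$, where $\chi'$ is a test function and $\psi$ is an integrable function of the variables just outside the segment. One has $\hat Z(\chi'\psi)=\psi\hat Z\chi'$, and $\psi$ can be approximated in $L^1(\mu)$ by test functions. This term therefore vanishes as well. By (∗) and a partition of unity, all $D_z$ to the right of an active bond are admissible.

A temperature now emerges from the exchange of energy between two distant segments. Take $U=u\,\partial_z$ and $V=v\,\partial_{z'}$, where $z,z'$ are any of the $q_n,\alpha_n$. Here $u,v$ are test functions on disjoint segments that contain all variables of $H_z$ and $H_{z'}$, respectively. The field

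$$Z=(VH)U-(UH)V$$

conserves $H$. It is therefore a combination of $D_z$ and $D_{z'}$, formed with an active bond well to the left of both segments, and it is admissible. Its divergence is the bounded function

$$X=(VH)\operatorname{div}U-(UH)\operatorname{div}V .$$

Choose $\chi$ as a product of three factors: a function equal to one on the supports of $u$ and $v$, any test function $\Psi$ on a third disjoint segment, and a cutoff in the variables outside the first two segments. The field $Z$ differentiates none of these factors. Since $\mu(\mathcal O)=1$, the cutoff can be removed, and $\mu(\Psi X)=0$.

Averaging over distant shifts of $\Psi$ shows that the conditional expectation of $X$, given the shift-invariant events, vanishes. Using a countable dense set of $u,v$, it follows that almost every ergodic component $\mu'$ of $\mu$ satisfies $\mu'(X)=0$ for all $U,V$. A second average, over shifts of $V$, gives

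$$\mu'(VH)\,\mu'(\operatorname{div}U)=\mu'(UH)\,\mu'(\operatorname{div}V).$$

For $V=\chi H_{\alpha_0}\partial_{\alpha_0}$ with a suitable $\chi\ge0$, one has $\mu'(VH)=\mu'(\chi H_{\alpha_0}^2)>0$. There is thus a real number $\beta$, depending only on $\mu'$, such that

$$\mu'(\partial_zu)=\beta\,\mu'(uH_z)\qquad\text{for all }u\text{ and }z.\tag{9}$$

Consider the sites $0,\dots,\ell+1$ and the energy

$$H^{(\ell)}=\tfrac12\sum_{n=1}^\ell\rho_n^2+\sum_{n=0}^\ell b_n\cos\alpha_n .$$

Equation (9) says that the distribution of this segment, multiplied by $e^{\beta H^{(\ell)}}$, has vanishing derivatives along $\alpha_0,\dots,\alpha_\ell$ and $q_1,\dots,q_{\ell-1}$. Given $\rho_0$, $\rho_{\ell+1}$ and $m=\rho_1+\dots+\rho_\ell$, the remaining variables therefore have a density proportional to $e^{-\beta H^{(\ell)}}$ on the product of a simplex and a torus.

This is impossible for $\beta<0$. By the ergodic theorem there are $c,C>0$ such that, with probability tending to one as $\ell\to\infty$,

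$$m\ge c\ell,\qquad m+\rho_0+\rho_{\ell+1}\le C\ell,\qquad H^{(\ell)}\le C\ell .$$

Assume the first two inequalities. The region $\rho_1\ge m/2$ occupies the fraction $2^{1-\ell}$ of the simplex, and there $H^{(\ell)}\ge c^2\ell^2/8-2C\ell$. For $\beta<0$, the conditional probability of the third inequality is then at most

$$2^{\ell}\exp\big[|\beta|(3C\ell-c^2\ell^2/8)\big],$$

which tends to zero.

Hence $\beta\ge0$. Given the amplitudes of the segment, each $\alpha_n$ has a density proportional to $e^{-\beta b_n\cos\alpha_n}$, so that $\mu'(b_n\cos\alpha_n)\le0$. This contradicts Eq. (7) and proves $\overline K\le\delta N$.

Conservation of energy now gives $\overline Q\ge\langle H\rangle-\delta N$. It remains to bound the part $\sum e(\rho_n)$ of $Q$ that lies outside the peaks, where $e(\rho)=\rho^2/2$ for $\rho\le R^2$ and $e(\rho)=0$ otherwise. The bound $e(\rho)\le R^2\rho/2$ gives the first alternative in Eq. (2). For the second, put $\lambda=1/(aR^2)$, so that $\lambda e(\rho)\le\rho/2a$. Under white noise,

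$$\langle\exp(\lambda e)\rangle\le1+\lambda a^2+\frac{\lambda^2}{8}\big\langle\rho^4\exp(\rho/2a)\big\rangle=1+\lambda a^2+96\lambda^2a^4 .$$

The relative entropy inequality then gives, at every time,

$$\Big\langle\sum e(\rho_n)\Big\rangle\le N\big(\eta/\lambda+a^2+96\lambda a^4\big).$$

This completes the proof of (I).

Two examples show the content of Eq. (2). The uniform wave with $|\phi|=0.3$ of [2] has $a=0.09$ and an energy of about $0.184$ per site. Add sufficiently weak independent Gaussian noise to make its entropy finite. Then peaks with $|\phi|>1$ come to hold at least three quarters of the energy.

The second example is the Gaussian wave field with $\langle\phi_n\phi_m^*\rangle=a\kappa^{|n-m|}$, $0<\kappa<1$. These are the thermalized fluctuations of positive coupling energy described in [2]. Here $\langle H\rangle=a^2N+2a\kappa(N-1)$, and one may take $\eta=-\ln(1-\kappa^2)$. For $a\le1/20$, $\kappa\le1/10$ and $R^2=1/(2\kappa)$, one has $\eta aR^2+96a^3/R^2<0.99\,a\kappa$. Thus

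$$\overline{E_>}\ge a\kappa N$$

once $N$ and $\varepsilon T$ are large. Half of the surplus passes into peaks with $|\phi|^2>1/(2\kappa)$. For small $\kappa$ this is far above the height $|\phi|\approx2.3$ at which growth stopped in the simulations of [2].

The arrest of growth was attributed there to lattice pinning: a high peak cannot move while its energy and particle number are conserved within a few sites. Result (II) requires that the conservation laws pose no such obstacle in the whole chain. At fixed $A$ the phase space is $\mathbb{CP}^{N-1}$, and for regular $E$ the energy surface $\Sigma$ is a compact manifold of dimension $2N-3$. It will be shown that *$\Sigma$ is connected if $A\ge60$ and $E\le A^2/4$*. Without the coupling term, connectedness below $A^2/4$ was proved by Arezzo et al. [14].

The set $\{H\le E\}$ is connected. Turning each $\alpha_n$ to $\pi$ lowers the energy to $Q-\sum b_n$, which is a convex function on the simplex $\sum\rho_n=A$.

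In the set $\{H\ge E\}$, turning each $\alpha_n$ to $0$ raises the energy to $G(\rho)=Q+\sum b_n$. Each of the finitely many components of $\{G\ge E\}$ contains a local maximum of $G$. At such a maximum all $\rho_n$ are positive, because moving an amount $t$ to an empty neighbor of an occupied site gains an energy of order $\sqrt t$.

Let $n_c=\sum n\rho_n/A$. The second derivative of $G$ along the allowed direction $\delta\rho_n=(n-n_c)\rho_n$ cannot be positive, so

$$\sum(n-n_c)^2\rho_n^2\le\tfrac12\sum\sqrt{\rho_n\rho_{n+1}}\le A/2 .$$

The sum of $(n-n_c)^{-2}$ over $|n-n_c|\ge\frac12$ is at most $\pi^2$. By the Cauchy–Schwarz inequality these sites hold at most $\pi\sqrt{A/2}$ particles. For $A\ge60$, there is therefore one remaining site, and it holds at least

$$A-\pi\sqrt{A/2}\ \ge\ A/\sqrt2 .$$

It follows that $G\ge A^2/4$ on the straight line from the maximum to the corresponding vertex of the simplex. The same bound holds on every edge of the simplex. Hence $\{H\ge E\}$ is connected. Since $\mathbb{CP}^{N-1}$ is simply connected, the Mayer–Vietoris sequence shows that the common boundary $\Sigma$ of the two sets is connected.

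The threshold is sharp up to $2A$. If $\max\rho_n=A/2$, then $H\le A^2/4+2A$. Above this energy, a site that holds more than half of the particles does so forever. Permanent pinning by the conservation laws thus needs an energy of order $A^2$, whereas low-amplitude waves have an energy of order $A$.

Ergodicity on $\Sigma$ follows by applying (∗) to the first bond, which is again given the number $1$. The microcanonical measure is invariant under the flow $\Phi_t$ and under the reversals. Let $F$ be a bounded invariant function of the random dynamics. Conditioning on the first reversal expresses $F$ as an average of the functions $F\circ\sigma_n\circ\Phi_t$ over active $n$ and $t>0$. All of them have the same $L^2$ norm as $F$. By strict convexity of this norm and continuity in $t$, they all equal $F$.

Thus $F$ is invariant under $\sigma_1$ and under the flow separately, and $LF=L_1F=0$ as distributions. By (∗), all $D_zF$ vanish, so $F$ is locally constant on $\Sigma\cap\mathcal O$ up to null sets.

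At a point of $\Sigma$ with positive amplitudes and $\sin\alpha_1=0$, one has $H_{\alpha_1}=0$ but $dH\ne0$. Therefore $\alpha_1$ can serve as one of the local coordinates on $\Sigma$. The two sides of $\sin\alpha_1=0$ are exchanged by $\sigma_1$, so $F$ has the same value on both. The sets $\phi_n=0$ have codimension two in $\Sigma$ and do not disconnect it. Hence $F$ is constant, and the ergodic theorem gives (II) for almost every initial state.

To cover every initial state allowed in (II), it suffices to show that its distribution acquires a density on $\Sigma$ after finitely many reversals. The argument is of a type familiar from randomly switched flows [15]. Fix the sequence $n_1,n_2,\dots$ of reversed bonds. The waiting times $t_1,t_2,\dots$ are independent exponential variables. Solutions of Eq. (1) are analytic in time and the reversals preserve $\mathcal O$, so almost surely all reversals occur in $\mathcal O$.

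The state after the $k$th reversal is then an analytic function of $(t_1,\dots,t_k)$ on an open set of full measure. Its rank $r_k$ is locally constant outside a closed null set, and $r_{k+1}\ge r_k$. Suppose that $n_k=1$ and $r_{k+1}=r_k$ on an open set. Locally, the states after the $k$th reversal form a manifold of dimension $r_k$. Varying $t_k$ shows that $L-2L_1$ is tangent to it, and $r_{k+1}=r_k$ means that $L$ is tangent to it. Their commutators are then tangent too, and (∗) forces $r_k=\dim\Sigma$.

Each reversal of the first bond is therefore almost surely followed by an increase of the rank, until the rank is full. At that stage the distribution has a density. This proves (II).

Result (III) is now a statement about the microcanonical measure. The following estimate adapts the usual argument for one large summand [3–6] so that it keeps the coupling and both exact constraints. Let $P$ be the distribution with $\rho$ uniform on the simplex $\sum\rho_n=A$ and independent uniform phases. For a set $B$ of states, write

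$$\Gamma(B)=\int_B\delta(H-E)\,dP,\qquad s=\frac{\sqrt{2(h-a^2)N}}{a}.$$

The microcanonical probability of $B$ is $\Gamma(B)/\Gamma(\Sigma)$.

For a lower bound on $\Gamma(\Sigma)$, put $\rho_1=x$ and $\rho_n=(A-x)\xi_n$ for $n\ge2$. The variable $x$ is independent of $\xi$ and of the phases, and it has the density $(N-1)A^{-1}(1-x/A)^{N-2}$. By the law of large numbers, with probability tending to one in $\xi$ and the phases,

$$H=\tfrac12x^2+a^2N+o(N),\qquad|\partial_xH|=O(\sqrt N),$$

uniformly for $as/2\le x\le2as$. The equation $H=E$ therefore has a root $x=(1+o(1))as$. Integration over $x$ gives

$$\Gamma(\Sigma)\ge e^{-(1+o(1))s}.\tag{10}$$

For an upper bound, let $B$ be independent of $\alpha_1,\alpha_3,\alpha_5$, and integrate over these angles first. The sum of the three bond energies has the characteristic function $J_0(b_1t)J_0(b_3t)J_0(b_5t)$. Since the Bessel function $J_0$ is in $L^3$, Hölder's inequality bounds the density of this sum by a constant times

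$$(b_1b_3b_5)^{-1/3}=\tfrac12\prod_{n\le6}\rho_n^{-1/6}.$$

The mean of this factor under $P$ is a Dirichlet integral, equal to a constant times $(N-1)/A$. Hence

$$\Gamma(B)\le CP'(B).\tag{11}$$

Under $P'$ the phases are still uniform, and $\rho_n=Ag_n/\sum g_m$ with independent gamma variables $g_n$. They have unit scale, and their shape is $5/6$ for $n\le6$ and $1$ otherwise. By Eqs. (10) and (11), such a set has microcanonical probability at most $e^{-c\sqrt N}$ as soon as $P'(B)\le e^{-(1+c')s}$ for some $c'>0$.

Three kinds of deviation have $P'$-probability exponentially small in $N$, and can thus be discarded. The first is a deviation of $\sum g_n/N$ from $1$. The second is a deviation of $K/N$ from $0$. On $\Sigma$ one has $Q\le E+2A$, so the three omitted bonds contribute only $O(\sqrt N)$. Given the amplitudes, Hoeffding's inequality applies to the other bonds, with $\sum b_n^2\le8Q=O(N)$. The third is a deviation of the spatial average of $F$ from its white-noise value. Apart from a bounded number of terms and the common normalization of the amplitudes, this is an average of bounded variables with a finite range of dependence.

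For any fixed $\zeta>0$, and with sufficiently small tolerances in these three conditions, the remaining states on $\Sigma$ satisfy

$$\sum g_n^2\ge2N+(1-\zeta)s^2.\tag{12}$$

Fix a small $\tau>0$. The event $\max g_n\ge(1+\tau)s$ has probability at most $Ne^{-(1+\tau)s}$ and can be discarded. For the opposite deviation, put $g_*=(1-\tau)s$ and $\lambda=(1-\tau/2)/g_*$. Since $\lambda g^2\le(1-\tau/2)g$ for $g\le g_*$,

$$\big\langle e^{\lambda g_n^2}\,\mathbf 1_{g_n\le g_*}\big\rangle\le1+2\lambda+C_\tau\lambda^2 .$$

As $\lambda^2N=O(1)$, the probability that Eq. (12) holds with $\max g_n\le g_*$ is at most

$$\exp\Big[-\frac{(1-\tau/2)(1-\zeta)}{1-\tau}\,s+O(1)\Big].$$

The coefficient of $s$ exceeds $1$ when $\zeta$ is small, so this event can be discarded too. The largest $\rho_n$ thus equals $as$ up to an arbitrarily small relative error. This is Eq. (3), and (III) follows from (II).

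To conclude, the entropy balance proposed in [2] governs the time evolution of the DNLS chain once an arbitrarily weak conservative noise is present. Since only a finite entropy per site can be produced, the averaged local state must approach a mixture of Gibbs states. None of these can have a negative temperature, so positive coupling energy has to pass into the quartic term. This happens on a time scale that does not grow with the chain. On longer times, lattice pinning cannot prevent the surplus from collecting on a single site.

The results have limits. The number $N_0$ comes from a compactness argument and is not explicit, and no rate is obtained for the approach to a single peak. Both times may be very long, in agreement with the slow relaxation reported in [7,8]. The case $\varepsilon=0$ is not covered. Results (II) and (III) do show that any failure of the unperturbed chain to localize its surplus, for the initial states considered, is removed by arbitrarily rare phase jumps of one oscillator.

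---

[1] K. Ø. Rasmussen, T. Cretegny, P. G. Kevrekidis and N. Grønbech-Jensen, Phys. Rev. Lett. **84**, 3740 (2000).

[2] B. Rumpf, Phys. Rev. E **69**, 016618 (2004); arXiv:nlin/0312058.

[3] S. Chatterjee, J. Topol. Anal. **9**, 717 (2017).

[4] J. Szavits-Nossan, M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **112**, 020602 (2014).

[5] K. Nam, Ann. Probab. **48**, 2525 (2020); arXiv:1809.04138.

[6] G. Gradenigo, S. Iubini, R. Livi and S. N. Majumdar, J. Stat. Mech. (2021) 023201; arXiv:1910.07461.

[7] S. Iubini, R. Franzosi, R. Livi, G.-L. Oppo and A. Politi, New J. Phys. **15**, 023032 (2013).

[8] S. Iubini, L. Chirondojan, G.-L. Oppo, A. Politi and P. Politi, Phys. Rev. Lett. **122**, 084102 (2019).

[9] A. Hannani and S. Olla, *A stochastic thermalization of the discrete nonlinear Schrödinger equation*, arXiv:2109.01389.

[10] C. Arezzo and A. Scardicchio, *An entropic barrier to equilibration in the discrete nonlinear Schrödinger equation: Rigorous bounds for the microcanonical Brownian motion*, arXiv:2611.02025.

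[11] S. Iubini, J. Stat. Mech. (2019) 094016.

[12] J. Fritz, T. Funaki and J. L. Lebowitz, Probab. Theory Relat. Fields **99**, 211 (1994).

[13] A. A. Lykov and V. A. Malyshev, *Liouville ergodicity of linear multi-particle Hamiltonian system with one marked particle velocity flips*, arXiv:1503.04531.

[14] C. Arezzo, F. Balducci, R. Piergallini, A. Scardicchio and C. Vanoni, J. Stat. Phys. **186**, 24 (2022); arXiv:2102.10298.

[15] Y. Bakhtin and T. Hurth, Nonlinearity **25**, 2937 (2012).
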